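\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tail}{\overline\Phi}
\newcommand{\hH}{\widehat H}
\title{The height of the tower in majority bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
At a given density, how tall is the tower of twos at which majority
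bootstrap percolation first fills the $d$-dimensional torus? Koval and
Peres located the height to within $O(\sqrt{d/\log d})$. We give an
explicit formula whose error is bounded. Equivalently, we find the
critical density of $\ZZ_n^d$ to within $O(1/d)$. The estimate is uniform
over all sides $n\ge3$ of tower height at most $d-d^\gamma$, for any fixed
$\gamma>0$. As a special case we obtain the third and later terms of the
majority threshold on the hypercube of even dimension $D$, and show that
its critical window has width $O(1/D)$.
\end{abstract}

\section{Introduction}
Infect the vertices of a graph independently with probability $p$ and
call them \emph{seeds}. In $r$-neighbour bootstrap percolation a healthy
vertex catches the infection once $r$ of its neighbours have it, and no
vertex recovers. Let $A_t$ be the infected set after $t$ rounds and
$A_\infty$ the final set. The graph \emph{fills} if $A_\infty$ contains
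every vertex, and $p_c(G,r)$ is the least $p$ at which this has
probability at least $1/2$. We study the torus $\ZZ_n^d$, $n\ge3$, at the
majority threshold $r=d$.

Put $\T_0=1$, $\T_{j+1}=2^{\T_j}$ and $H(x)=\min\{j\ge0:x\le\T_j\}$.
Answering questions of Balogh, Bollob\'as and Morris~\cite{BBM} and of
Morris~\cite{Morris}, Koval and Peres~\cite[Theorem~1.1]{KP} proved that
\[
 p_c(\ZZ_n^d,d)=\frac{1-\rho}{2-\rho}+o(1),\qquad \rho=\min\{H(n)/d,1\}.
\]
For $\rho$ bounded away from one they also found the next term, with
error $O((d\log d)^{-1/2})$~\cite[Theorem~4.1]{KP}. One level of the tower
is worth about $1/d$ in density, so order $\sqrt{d/\log d}$ levels remain
undecided. We reduce this number to a constant.

Let $\varphi$ and $\tail$ be the density and the upper tail of the
standard normal law. Logarithms are natural. For $\lambda\ge2$ put
\begin{equation}\label{eq:omega}
 z_\lambda=\sqrt{\log(2\lambda/\pi)},\qquad
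 \omega(\lambda)=\min_{y\ge0}\bigl\{y\sqrt\lambda+2\lambda\tail(y)\bigr\}
 =z_\lambda\sqrt\lambda+2\lambda\tail(z_\lambda).
\end{equation}
Thus $\omega(\lambda)=\sqrt\lambda\,(z_\lambda+z_\lambda^{-1}+O(z_\lambda^{-3}))$.
We measure height from the dimension upwards, by
$\hH(n)=\max\{H(n)-H(d),0\}$.

\begin{theorem}[The critical density]\label{thm:density}
Fix $0<\gamma<1$ and put $k=d-\hH(n)$. Uniformly over $n\ge3$ with
$k\ge d^\gamma$,
\begin{equation}\label{eq:main}
 p_c(\ZZ_n^d,d)=\frac1{d+k}\left[k-\omega\Bigl(\frac{dk}{d+k}\Bigr)
   +\frac{d-k}{3(d+k)}\log k\right]+O_\gamma\Bigl(\frac1d\Bigr).
\end{equation}
For all other $n$ we have $p_c(\ZZ_n^d,d)\le d^{\gamma-1}$ once $d$ is large.
\end{theorem}

The range includes heights with $\rho\to1$. For example, $p_c\sim k/d$
whenever $d^\gamma\le k=o(d)$. We prove the theorem in its inverse form.
Define
\begin{equation}\label{eq:h}
 h(d,p)=\frac{(1-2p)d-\omega(pd)-\frac{1+p}{6}\log(pd)}{1-p}.
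\end{equation}

\begin{theorem}[The critical height]\label{thm:height}
For each $0<\gamma<1$ there is $C$ such that the following holds for all
large $d$, all $d^{\gamma-1}\le p\le1/2$ and all $n\ge3$.
\begin{enumerate}
\item[(i)] If $\hH(n)\le h(d,p)-C$, then
$\EE|A_\infty\setminus A_0|\le Cn^d(pd\log d)^{-1/2}$, and the torus fills
with probability $o(1)$.
\item[(ii)] If $\hH(n)\ge h(d,p)+C$, then the torus fills with probability
at least $1-e^{-d}$.
\end{enumerate}
\end{theorem}

Following~\cite{KP}, let $f_p(d)=\min\{n\ge3:p_c(\ZZ_n^d,d)\le p\}$.

\begin{corollary}[The first crossing]\label{cor:crossing}
There is an absolute constant $C$ such that, for each fixed $0<p<1/2$ and
all large $d$,
\[
 |H(f_p(d))-h(d,p)-H(d)|\le C.
\]
The same holds with the box $[n]^d$ in place of the torus.
\end{corollary}

The height is an integer, so no formula continuous in $p$ can have an
error that tends to zero uniformly. At the density $1/4$ in Morris's
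question we obtain
\[
 H(f_{1/4}(d))=\tfrac23d-\tfrac43\,\omega(d/4)-\tfrac5{18}\log d+H(d)+O(1).
\]
Since $\ZZ_4^d$ is the hypercube $Q_{2d}$, the smallest sides are also of
interest.

\begin{corollary}[The hypercube]\label{cor:cube}
For even $D$ we have $p_c(Q_D,D/2)=\frac12-\omega(D/4)/D+O(1/D)$. The
filling probability rises from $o(1)$ to $1-o(1)$ in an interval of length
$O(1/D)$. In particular,
\[
 p_c(Q_D,D/2)=\frac12-\frac12\sqrt{\frac{\log D}{D}}
   -\frac{2-\log(2\pi)+o(1)}{4\sqrt{D\log D}}.
\]
\end{corollary}

Balogh, Bollob\'as and Morris~\cite{BBM} left open whether the hypercube
fills at the density given by the first two terms. It does, because
$\log(2\pi)<2$. Two questions are not settled here. We do not identify
the bounded term in the height. For $k=d^{o(1)}$ we prove only the upper
bound in Theorem~\ref{thm:density}.

\subsection*{Where the formula comes from}
A box grows by adding faces, which grow by adding faces of their own.
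Each passage to a smaller face costs one exponential and gives each site
one infected neighbour. After $d-k$ passages a site needs $k$ more. It
has $d+k$ candidates, of which $2k$ lie in the face and can be expected
to change state. Put $\lambda=pd$ and $\Delta=k-(d+k)p$. If these $2k$
neighbours supply $y$ new infections on average, then one round later
they supply about
\[
 2\lambda\tail\bigl((\Delta-y)/\sqrt\lambda\bigr).
\]
This map has a small fixed point when $\Delta\ge\omega(\lambda)$. The
skewness and the exact variance of the binomial law add the logarithmic
term in~\eqref{eq:h}.

There are three obstacles to making this exact up to a bounded number of
neighbours. First, the recursion runs for a polynomial number of rounds
near its tangency, and an outward exploration gives up $i$ neighbours at
depth $i$. We use a tree of paths in which every node gives up a bounded
number. Its subtrees share seeds, but their probabilities, conditioned on
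the distant seeds, are concentrated sharply enough to follow the
recursion. Second, in a concave corner between thick rectangles the
neighbours outside a face are nearly as well supported as those inside.
This would change the constant. We round such corners by a rule based on
tournaments. Third, we must show that the process stops. We lower the
threshold for a few rounds and prove that later rounds retreat inside the
set so obtained.

\subsection*{Earlier work}
The model and its recursion on a tree are due to Chalupa, Leath and
Reich~\cite{CLR}. See also~\cite{BPP}, and~\cite{BS} for the slow passage
near the tangency. In fixed dimension, iterated exponentials were found by
Cerf and Cirillo~\cite{CC} and Cerf and Manzo~\cite{CM}, and the sharp
threshold by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDCM}. On
the hypercube, the bounds of~\cite{BBM} and of Collares, Erde, Geisler and
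Kang~\cite{CEGK} have error of order $\log\log D/\sqrt{D\log D}$, and the
case $n=4$ of~\cite[Theorem~4.1]{KP} removes the factor $\log\log D$.
Zhu~\cite{Zhu} finds two terms for polynomial thresholds.

The outer structure of our proof is that of Koval and Peres. From~\cite{KP}
we take the cover by one rectangle per scale, the counting of witnesses,
and the growth by faces, which goes back to Schonmann~\cite{Schonmann}.
Lowering the threshold in the first rounds is an idea of~\cite{BBM}. Our
tree is in the spirit of Weitz's tree of self-avoiding walks~\cite{Weitz}.
The rounding of corners plays a part similar to that of the quasi-stable
directions of Bollob\'as, Smith and Uzzell~\cite{BSU}.

Section~\ref{sec:tree} develops the tree. Sections~\ref{sec:lower}
and~\ref{sec:growth} prove the two halves of Theorem~\ref{thm:height}.

\section{A tree of paths}\label{sec:tree}
From now on $\gamma$ is fixed, $d$ is large and $d^{\gamma-1}\le p\le1/2$.
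Constants may depend on $\gamma$. Put $q=1-p$, $\lambda=pd$, $z=z_\lambda$ and
\begin{gather*}
 a=2\lambda\tail(z),\qquad \beta=\tfrac{1+p}6\log\lambda,\qquad
 \Delta_*=z\sqrt\lambda+a+\beta,\qquad J=30\sqrt{\lambda\log d},\\
 k_*=(\lambda+\Delta_*)/q=d-h(d,p),\qquad
 m=\lceil45/\gamma\rceil+1,\qquad M=2m+1,\qquad b=2^MM!.
\end{gather*}
Since $2\sqrt\lambda\,\varphi(z)=1$, we have $a\sim\sqrt\lambda/z$. Hence
$aJ=O(\lambda)$ and $\Delta_*\le J/20$.

A sum $Z$ of indicators is \emph{read-$b$} if the indicators are functions
of independent variables, each of which affects at most $b$ of them. With
$\mu=\EE Z$, Finner's inequality~\cite{Finner,GLSS} gives
$\EE e^{\theta Z}\le\exp\{\mu(e^{b\theta}-1)/b\}$ for all real $\theta$.
Therefore, for $u>0$,
\begin{equation}\label{eq:read}
 \operatorname{Var}Z\le b\mu,\qquad
 \PP(Z\ge u)\le(e\mu/u)^{u/b},\qquad
 \PP(|Z-\mu|\ge u)\le2e^{-u^2/(2b(\mu+u))}.
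\end{equation}
With $1$ in place of $b$ these bounds apply to $\Bin(N,p)$, whose mean is
at most $2\lambda$ when $N\le2d$.

\subsection{One step of the recursion}
Define
\[
 F(y)=2\lambda\tail\bigl(z-(y-a)/\sqrt\lambda\bigr).
\]
Then $F(a)=a$ and
$F'(y)=\exp\{z(y-a)/\sqrt\lambda-(y-a)^2/(2\lambda)\}$. For $y=O(a)$ we
have $F=O(a)$, $F'=O(1)$ and $F''=O(1/a)$. Moreover,
\begin{align}
 F(y)&\ge y&&(y\le z\sqrt\lambda),\label{eq:Flow}\\
 F(y)&\le y+(y-a)^2/a&&(|y-a|\le a/2),\label{eq:Fup}\\
 F(y)&\ge a\,e^{(y-a)/(3a)}&&(a\le y\le z\sqrt\lambda/2).\label{eq:Fexp}
\end{align}
These follow, in order, from convexity, from $F''\le2/a$, and from
$\varphi(x)\ge x\tail(x)$.

Write $\psi_D(N)=\PP(\Bin(N,q)\le D)$. This is nonincreasing in $N$, and
we set it equal to one for $N<0$.

\begin{lemma}[The binomial tail]\label{lem:bin}
Fix $K$. Let $N,D$ be integers with $|D-d|\le Ka$, and write
$qN-D=\Delta_*-y$. If $|y|\le Ka$, then
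\[
 2\lambda\psi_D(N)=F(y)+O_K(1),\qquad \PP(\Bin(N,q)=D)=O_K(1/\lambda).
\]
If $0\le y\le\frac23z\sqrt\lambda$, then $2\lambda\psi_D(N)=(1+o(1))F(y)$.
\end{lemma}
\begin{proof}
Let $X\sim\Bin(N,p)$ and $\Delta=qN-D$, so that
$\psi_D(N)=\PP(X\ge Np+\Delta)$. The variance of $X$ is
$\sigma^2=p(D+\Delta)=\lambda+p\Delta+O(a)$. Suppose
$0\le u\le4z\sqrt\lambda$ and $Np+u$ is an integer. Stirling's formula,
followed by an expansion of $\sigma^{-2}$ about $1/\lambda$, gives
\begin{align*}
 \PP(X=Np+u)&=\frac1{\sqrt{2\pi}\,\sigma}
   \exp\Bigl\{-\frac{u^2}{2\sigma^2}+\frac{(q-p)u^3}{6\sigma^4}+O(1/a)\Bigr\}\\
 &=\frac{\varphi(u/\sqrt\lambda)}{\sqrt\lambda}
   \exp\Bigl\{\frac{(q-p)u^3+3p\Delta u^2}{6\lambda^2}+O(1/a)\Bigr\}.
\end{align*}
Larger $u$ contribute at most $\lambda^{-3}$ in total, by~\eqref{eq:read}.
The last exponent is $o(1)$ and
$F(y)=2\lambda\tail((\Delta-\beta)/\sqrt\lambda)$. This proves the final
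assertion.

If $|y|\le Ka$, then $\Delta=z\sqrt\lambda+O(a)$. At $u=\Delta+i$ the last
exponent is $\beta u/\lambda+O((a+i)/a^2)$, because $q-p+3p=1+p$. So the
mass is
\[
 \lambda^{-1/2}\varphi\bigl((u-\beta)/\sqrt\lambda\bigr)\bigl(1+O((a+i)/a^2)\bigr).
\]
This is $O(\lambda^{-1}e^{-i/(2a)})$. Summing over $i\ge0$ gives
$\tail((\Delta-\beta)/\sqrt\lambda)$ with an error $O(1/\lambda)$.
\end{proof}

\begin{lemma}[Averaging]\label{lem:step}
Fix $K$. Let $|D-d|\le Ka$ and $|y|\le Ka$, and let $Z$ be a read-$b$ sum
with mean $\mu$.
\begin{enumerate}
\item[(i)] If $\mu\le Ka$ and $q(N-\mu)-D\ge\Delta_*-y$, then
$2\lambda\EE\psi_D(N-Z)\le F(y)+O_K(1)$.
\item[(ii)] If $q(N-\mu_0)-D\le\Delta_*-y$ for some
$0\le\mu_0\le\min\{\mu,Ka\}$, then
$2\lambda\EE\psi_D(N-Z)\ge F(y)-O_K(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (ii), thin the indicators independently so that $\mu=\mu_0$. By
monotonicity in $N$ we may assume in both cases that
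$q(N-\mu)-D=\Delta_*-y+O(1)$. When $|Z-\mu|\le a$, Lemma~\ref{lem:bin} gives
\[
 2\lambda\psi_D(N-Z)=F(y)+qF'(y)(Z-\mu)+O\bigl(1+(Z-\mu)^2/a\bigr).
\]
Take expectations. By~\eqref{eq:read} the variance of $Z$ is $O(a)$, and
$|Z-\mu|>a$ has probability at most $e^{-ca}$.
\end{proof}

\subsection{Layered trees}
Consider a rooted tree of height at most $d$ and a family of independent
Bernoulli($p$) bits. Each node $v$ has a set of $N_v\le2d$ of these bits
as its \emph{inputs}, and an integer \emph{allowance} $D_v\ge d/2$.
Different nodes may share inputs. The children of $v$ are attached to
distinct inputs of $v$. Put
\[
 \Delta_v=qN_v-D_v,\qquad s_v=\max\{\sqrt\lambda,\ \lambda^{-0.05}\Delta_v\}.
\]
If $\Delta_v\le\lambda^{0.55}$, call $v$ \emph{hard} and set $Y_v=0$.
Otherwise call $v$ \emph{soft} and give it an independent integer variable
with $\PP(Y_v\ge i)=e^{-i/s_v}$ for $i\ge0$. Soft nodes will be very
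unlikely to matter, and $Y_v$ only serves to smooth their rule.

Working up from the leaves, call an input of $v$ \emph{empty} if its bit is
zero and no active child of $v$ is attached to it. The node $v$ is
\emph{active} if its number $e_v$ of empty inputs is at most $D_v+Y_v$.
Let $Z_v$ be its number of active children.

The $j$th \emph{layer} of $v$ consists of the inputs and the variables $Y$
of its descendants in generation $j$, where $v$ itself is generation zero.
The tree is \emph{layered} if, for every $v$ and every $j<M$, each variable
in layer $j$ of $v$ lies in no other layer of $v$ and is used by at most
$b$ nodes of the subtree at $v$. Define
\[
 P_j(v)=\PP(v\text{ is active}\mid
   \text{all variables outside layers }0,\ldots,j-1\text{ of }v).
\]
Let $j<M$ and condition on the variables outside layers $0,\ldots,j$ of
$v$. The state of a child $w$ depends on the remaining variables only
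through its own layers $0,\ldots,j-1$. So $Z_v$ is a read-$b$ sum,
independent of layer zero, and under this conditioning
\begin{equation}\label{eq:rec}
 \EE Z_v=\sum_{w\text{ child of }v}P_j(w),\qquad
 P_{j+1}(v)=\EE\psi_{D_v}(N_v-Z_v)\quad\text{if $v$ is hard}.
\end{equation}
Each use of~\eqref{eq:rec} raises the index by one. The next lemma lowers
it again.

\begin{lemma}[Revealing a layer]\label{lem:reveal}
In a layered tree, let $\mathcal E$ be the event that
$|P_m(v)-P_{m+1}(v)|\le d^{-3}$ for every node $v$. Then
$\PP(\mathcal E)\ge1-e^{-d^5}$.
\end{lemma}
\begin{proof}
Call a node $u$ \emph{tight} if $|e_u-D_u-Y_u|\le b$. Given the states of
its children, $e_u\sim\Bin(N_u-Z_u,q)$. We claim that, under this
conditioning,
\begin{align}
 \PP(u\text{ is tight})&\le C/s_u,\label{eq:T1}\\
 \PP(u\text{ is tight})&\le\lambda^{-0.45}\,\PP(u\text{ is active})+1/d,\label{eq:T2}\\
 \PP(u\text{ is tight})&\le e^{-\lambda^{0.1}}
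   \qquad\text{if }Z_u\ge s_u\lambda^{0.1}/2.\label{eq:T3}
\end{align}
For a soft node the first two bounds follow on conditioning on $e_u$,
since $\PP(Y_u=i)\le\PP(Y_u\ge i)/s_u$. A hard node can be tight only if
$N_u-Z_u\ge d/3$. Then the variance of $e_u$ lies between $\lambda/6$ and
$2\lambda$, which gives~\eqref{eq:T1}. If $D_u\ge\EE e_u$, the node is
active with probability bounded below, and~\eqref{eq:T2} follows. If
$D_u<\EE e_u-\lambda^{0.53}$, it follows from~\eqref{eq:read}. In between,
consecutive masses of $e_u$ within $\lambda^{0.46}$ of $D_u$ have ratio
$1+O(\lambda^{-0.47})$. These masses are thus comparable, and~\eqref{eq:T2}
holds again. In~\eqref{eq:T3} we have
$\EE e_u=D_u+\Delta_u-qZ_u\le D_u-\lambda^{0.6}/5$, because
$\Delta_u\le s_u\lambda^{0.05}$. So~\eqref{eq:read} applies.

Fix $v$ and fix arbitrary values of all variables outside its layers
$0,\ldots,m-1$. Generations are now counted from $v$. Call a node $u$ in
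generation $i\le m-2$ \emph{crowded} if it is tight and has more than
$s_u\lambda^{-1/3}$ tight children. We show that this has probability at
most $2e^{-\lambda^{0.1}}$. Condition on the layers beyond $i+1$. The
numbers of tight children and of active children of $u$ are read-$b$ sums,
with means $\mu'$ and $\mu$ say. By~\eqref{eq:T2},
$\mu'\le\lambda^{-0.45}\mu+2$. If $\mu\le s_u\lambda^{0.1}$, then
by~\eqref{eq:read} there are more than $s_u\lambda^{-1/3}$ tight children
with probability at most $\exp(-\lambda^{1/6}/b)$. If
$\mu>s_u\lambda^{0.1}$, then $Z_u\ge\mu/2$ except with probability
$\exp(-c\lambda^{0.6})$, and~\eqref{eq:T3} applies.

For $w$ in generation $m$, let $v=u_0,\ldots,u_{m-1}$ be its ancestors and
let $\rho(w)$ be the probability that they are all tight. Integrating out
layers $0,1,\ldots,m-1$ in this order and using~\eqref{eq:T1} gives
$\rho(w)\le\prod_iC/s_{u_i}$. Hence
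\[
 \sum_w\rho(w)^2\le\EE\sum_w
  \mathbf 1\{u_0,\ldots,u_{m-1}\text{ are tight}\}\prod_{i<m}\frac C{s_{u_i}}
 \le2d\,(C\lambda^{-1/3})^{m-1}+2(2d)^{2m}e^{-\lambda^{0.1}}.
\]
The first term bounds the sum when no node is crowded. By the choice of
$m$, the right side is $O(d^{-14})$.

Now change one variable $\xi$ in layer $m$. At most $b$ nodes in each
generation change state. If $v$ changes state, then so does every node on
the path from $v$ to some $w$ in generation $m$ that uses $\xi$. The
ancestors of this $w$ were all tight. Thus $P_m(v)$ changes by at most
$c_\xi=\sum_{w\text{ uses }\xi}\rho(w)$, and
\[
 \sum_\xi c_\xi^2\le b(2d+1)\sum_w\rho(w)^2\le d^{-12}.
\]
This holds at every value of layer $m$ and of the deeper layers.

We use the following inequality~\cite[Theorem~6.7]{BLM}. If $f$ is a
function of independent variables and
$\sum_\xi(f-\inf_\xi f)^2\le\sigma^2$ everywhere, then
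$\PP(f>\EE f+t)\le e^{-t^2/(2\sigma^2)}$. Apply it to $\pm P_m(v)$ as
functions of layer $m$. The mean of $P_m(v)$ over this layer is
$P_{m+1}(v)$, so the two differ by more than $d^{-3}$ with probability at
most $2e^{-d^6/2}$. There are at most $(2d)^{d+1}$ nodes.
\end{proof}

The following count is a conditional form of~\cite[Lemma~2.1]{KP}.

\begin{lemma}[Witnesses]\label{lem:witness}
In a layered tree, condition on the variables outside layers
$0,\ldots,2m$ of the root. Let $i\in\{m-1,m\}$. Suppose each node of
generation $i$ is marked according to the variables of its subtree, with
conditional probability at most $d^{-2}$. Mark a node of an earlier
generation if at least $\lambda^{1/5}$ of its children are marked. Then
the root is marked with conditional probability at most $e^{-d^5}$.
\end{lemma}
\begin{proof}
The number of marked children of a node is a read-$b$ sum. If each child
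is marked with probability at most $\theta\le d^{-2}$, then
by~\eqref{eq:read} the node is marked with probability at most
\[
 (2ed\,\theta\lambda^{-1/5})^{\lambda^{1/5}/b}\le\theta^{\lambda^{1/5}/(2b)}.
\]
Iterate $i$ times and note that $(\lambda^{1/5}/(2b))^i\ge d^5$.
\end{proof}

\subsection{Paths in the lattice}
We work in $\ZZ^k$ or $\ZZ_n^k$ with $k\le d$. Write $B(x,i)$ for the ball
in graph distance. A site at distance $i$ from $x$ has at most $2i$
neighbours in $B(x,i)$, since only the coordinates in which it differs
from $x$ contribute. In particular, two sites at distance at most $M$ are
joined by at most $b$ geodesics.

A step of a path is \emph{fresh} if no earlier step used its coordinate,
and \emph{stale} otherwise. The \emph{tip} of a path $(x_0,\ldots,x_i)$ is
$x_i$. A neighbour of the tip is \emph{protected} if it lies in
\[
 \bigcup_{j\le i}B\bigl(x_j,\min\{i-j,M\}\bigr).
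\]
A path is \emph{admissible} if each step goes to a neighbour that is
unprotected at that time, and any two stale steps have at least two fresh
steps between them.

\begin{lemma}[A bounded loss]\label{lem:paths}
At the tip of an admissible path, no fresh step leads to a protected
neighbour, and at most $C_0=2(M+1)(3M+8)$ neighbours are protected.
Consider a tree whose nodes are admissible paths from one site, ordered by
extension. Suppose every input of a node is the seed bit of an unprotected
neighbour of its tip, or one of a set of extra bits belonging to the tip
alone. Then the tree is layered.
\end{lemma}
\begin{proof}
Admissibility gives $\dist(x_i,x_j)\ge\min\{i-j,M+1\}$. A fresh step
increases all these distances, which proves the first assertion. It also
follows that $x_j$ protects at most $2(M+1)$ neighbours of $x_i$, and none
unless $\dist(x_i,x_j)\le M+1$. At most $(i-j+2)/3$ of the last $i-j$
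steps are stale, and each cancels at most one fresh step. So
$\dist(x_i,x_j)\ge(i-j-4)/3$, and at most $3M+8$ indices $j$ contribute.

Let $v$ have tip $x$. A descendant in generation $j<M$ has its tip at
distance exactly $j$ from $x$ and reads seeds at distance exactly $j+1$.
Later descendants have tips at distance at least $M$ and read seeds at
distance more than $M$. This separates the layers. The descendants that
use a given variable of layer $j<M$ correspond to geodesics from $x$ to one
site, so there are at most $b$ of them.
\end{proof}

\section{The lower bound}\label{sec:lower}
We shall declare a set $V$ infected and test the process outside it. For
$x\notin V$ let $\nu(x)$ be its number of neighbours in $V$. Fix an
integer $0\le\ell\le d$. A site $x\notin V$ is \emph{hot} if
$\nu(x)\ge\ell-J$, and \emph{cold} otherwise. Call $V$ \emph{thin} if every
$x\notin V$ has $\nu(x)\le\ell$ and has at most
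\begin{equation}\label{eq:thin}
 2(d-\ell)+3(\ell-\nu(x))+2J+1
\end{equation}
hot neighbours. The empty set is thin. A union of $\ell$ rectangles need
not be, since a site in a concave corner can have $2d-\ell$ hot neighbours.

\subsection{Rounding the corners}
Suppose $n>2^d$. Cut $\ZZ_n$ into intervals with lengths in $[10d,20d]$,
and call their $d$-fold products \emph{blocks}. Write $\dist_\infty$ for
distance in the maximum norm. Let $U_1,\ldots,U_\ell$ be sets, possibly
empty, such that each $U_i$ is a union of rectangles made of blocks, at
mutual $\dist_\infty$ greater than $20d$. Put $t_i(x)=\dist_\infty(x,U_i)$.

A tournament on $\{1,\ldots,\ell\}$ \emph{certifies} $x$ if, for every $i$,
the number of players beaten by $i$ is less than $t_i(x)$. The
\emph{rounded union} of the $U_i$ is the set $V$ of sites that no
tournament certifies. It contains every $U_i$.

\begin{lemma}[Rounding]\label{lem:round}
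Every rounded union is thin. For each $x$, the rounded unions have at most
$4^{d^2}$ different traces on $B(x,d)$.
\end{lemma}
\begin{proof}
Fix $x\notin V$ and a tournament that certifies it. A player with
$t_i(x)>\ell+2$ imposes no condition within distance two of $x$. For every
other $i$, one rectangle of $U_i$ is near $x$. Choose a coordinate in
which its distance $t_i(x)$ is attained, and let $u_i$ be the unit vector
in that coordinate pointing away from the rectangle. Then
\begin{equation}\label{eq:linear}
 t_i(y)\ge t_i(x)+\langle u_i,y-x\rangle\qquad(y\in B(x,2)).
\end{equation}
No two of the $u_i$ are opposite, as otherwise the block of $x$ would have
a side shorter than $10d$. Let $\Sigma$ be the set of distinct vectors
$u_i$. By~\eqref{eq:linear} the same tournament certifies every site
reached from $x$ by at most two steps with directions outside $-\Sigma$.
In particular $\nu(x)\le|\Sigma|\le\ell$.

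Call $i$ \emph{single} if $u_i$ is defined and differs from all other
$u_j$. Suppose $i$ and $j$ are single and $j$ beats $i$. Reverse this one
game. By~\eqref{eq:linear} the new tournament certifies $x+u_i-u_j$.
Therefore
\[
 \nu(x+u_i)\le|\Sigma|-\#\{\text{single $j$ that beat $i$}\}.
\]
So $x+u_i$ is hot only if $i$ loses to at most $J$ single players. There
are at most $2J+1$ such $i$, as one sees by counting the games among them.

At most $\ell-|\Sigma|$ directions in $\Sigma$ belong to no single player.
Exactly $|\Sigma|-\nu(x)$ directions in $-\Sigma$ lead to sites outside
$V$, and $2(d-|\Sigma|)$ directions lie outside $\pm\Sigma$. Adding these
counts and using $|\Sigma|\ge\nu(x)$ gives~\eqref{eq:thin}.

The trace of $V$ on $B(x,d)$ is determined by the traces of the $U_i$ on
the cube of radius $2d$ about $x$. This cube meets at most two intervals
in each coordinate and at most one rectangle of each $U_i$. So each $U_i$
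has at most $4^d$ traces on it.
\end{proof}

\subsection{A local test}
Let $C_2$ and $\varepsilon$ be large constants, to be chosen in this order.
Put $G=\lceil C_2\sqrt a\,\rceil$ and $T=mG+2m+1$. Thus $T=O(\sqrt a)$.
Define the slack at time $t$ by
\[
 \kappa_0=\lfloor a\rfloor,\qquad \kappa_t=G\quad(1\le t\le m),\qquad
 \kappa_t=0\quad(t>m).
\]
Given $V$, put $X_{-1}=\varnothing$ and
\[
 X_t=\{x\notin V:\ x\text{ has at least $d-\kappa_t$ neighbours in }
       A_0\cup V\cup X_{t-1}\}.
\]
These sets need not increase with $t$. We have
\begin{equation}\label{eq:closure}
 X_T\subset X_m\quad\Longrightarrow\quad A_\infty\subset A_0\cup V\cup X_T.
\end{equation}
Indeed, let $\Psi$ be the monotone map that takes $X_{t-1}$ to $X_t$ for
$t>m$. By induction, $A_t\subset A_0\cup V\cup\Psi^t(\varnothing)$. If
$X_T\subset X_m$, then $\Psi^{T-m}(X_T)\subset X_T$. Hence
$\Psi^t(\varnothing)\subset X_T$ whenever $T-m$ divides $t$.

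\begin{proposition}[Retreat]\label{prop:test}
The constants can be chosen so that the following holds. Suppose
$\ell=\lfloor h(d,p)-2\varepsilon\rfloor\ge0$ and $V\subset\ZZ_n^d$ is
deterministic and thin. Then, for every $x$,
\[
 \PP(x\in X_T\setminus X_m)\le e^{-d^4},\qquad \PP(x\in X_T)\le a/\lambda.
\]
\end{proposition}
\begin{proof}
Put $k=d-\ell$, so that
$\Delta_*+\varepsilon\le qk-\lambda\le\Delta_*+2\varepsilon+1$. The implicit
constants below do not depend on $C_2$ or $\varepsilon$. We may assume
$x\notin V$.

\emph{The tree.} The nodes are the admissible paths from $x$ that avoid
$V$ and have length at most $T$. A node of length $i$ has \emph{time}
$t=T-i$ and allowance $d+\kappa_t$. Its inputs are the seed bits of the
neighbours outside $V$ to which it extends admissibly. If $t>0$, each
input carries the corresponding child. The tree is layered by
Lemma~\ref{lem:paths}. By induction on $t$, a node of time $t$ with tip in
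$X_t$ is active, since its empty inputs lie outside
$A_0\cup V\cup X_{t-1}$.

A node is hot or cold according to its tip. Its \emph{wait}, which is $0$,
$1$ or $2$, is the number of fresh steps it must take before a stale step
is allowed. If its tip has $\nu$ neighbours in $V$, then
\begin{equation}\label{eq:deficit}
 \Delta_v=qk-\lambda+q(\ell-\nu)-\kappa_t-qr_v,
\end{equation}
where $r_v$ counts the neighbours outside $V$ that are not inputs. We have
$r_v\le C_0$ at wait zero, and $r_v\le2T$ always. In particular, hot nodes
are hard. By~\eqref{eq:thin} a hot node has at most $2k+5J+1$ hot children,
and $q(2k+5J+1)=2\lambda+O(J)$.

\emph{An upper solution.} Put $y_t=a+tG$ for $0\le t\le m$ and
$y_t=\max\{a,y_{t-1}-1\}$ for $t>m$. Then $y_t\le2a$, and $y_t=a$ for
$t\ge T-m-1$. For a node of time $t$ define
\[
 \pi_v=\begin{cases}
  y_t/(2\lambda)&\text{if $v$ is hot with wait }0,\\
  K_ia/\lambda&\text{if $v$ is hot with wait }i\in\{1,2\},\\
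  d^{-2}&\text{if $v$ is cold},
 \end{cases}
\]
where $1\le K_1\le K_2$ are absolute constants. We claim that, for $j<M$,
\begin{equation}\label{eq:super}
 P_j(w)\le\pi_w\text{ for all children $w$ of $v$}
 \quad\Longrightarrow\quad P_{j+1}(v)\le\pi_v-d^{-3}.
\end{equation}
Let $\mu$ be the mean of $Z_v$ in~\eqref{eq:rec}.

Suppose $v$ is hot with wait one. Its children have wait zero, so
$q\mu\le3a$ and $\Delta_v-q\mu\ge\Delta_*-5a$. Since $F(5a)\sim e^4a$,
Lemma~\ref{lem:step} gives~\eqref{eq:super} with $K_1=e^4$. At wait two we
have $q\mu\le3K_1a$, and the same argument gives $K_2$.

Suppose $v$ is cold, and put $i=\ell-\nu>J$. Then $\Delta_v\ge i/2$
by~\eqref{eq:deficit}, while
$\mu\le(2k+5i+1)K_2a/\lambda+2/d=o(i)$ by~\eqref{eq:thin}. If $v$ is
active, then at least one of three quantities is at least $\Delta_v/3$.
They are $Z_v$, $Y_v$, and the excess over $pN_v$ of the number of ones
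among the inputs. As $\Delta_v/3\ge5\sqrt{\lambda\log d}$, each of these
events has probability at most $d^{-3}$, by~\eqref{eq:read} and the law of
$Y_v$.

Suppose $v$ is hot with wait zero. Its at most $2T$ stale children
contribute $o(1)$ to $\mu$, and so do its cold children. Since
$aJ=O(\lambda)$, we obtain
\begin{equation}\label{eq:mean}
 q\mu\le y_{t-1}+O(1),
\end{equation}
with $y_{-1}=0$. Put $y=y_{t-1}+\kappa_t$, so that $a-1\le y\le a+mG$ and
$y-1\le y_t$. By~\eqref{eq:deficit}, Lemma~\ref{lem:step}
and~\eqref{eq:Fup},
\[
 2\lambda\bigl(P_{j+1}(v)+d^{-3}\bigr)\le F(y-\varepsilon)+C_1
 \le y-\varepsilon+(2mC_2)^2+C_1,
\]
where $C_1=O(1)$. Taking $\varepsilon=(2mC_2)^2+C_1+1$
proves~\eqref{eq:super}.

On the event $\mathcal E$ of Lemma~\ref{lem:reveal}, induction from the
leaves now gives $P_m(v)\le\pi_v$ at every node. At the root this proves
the second assertion of the proposition.

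\emph{Unexpected infections.} Condition on the variables outside layers
$0,\ldots,2m$ of the root. They determine whether $P_m(w)\le\pi_w$ for all
$w$ in generation $m+1$. This holds on $\mathcal E$, and we assume it. Two
uses of~\eqref{eq:super} show that each node $v$ in generation $m$ or $m-1$
is active with conditional probability at most $\pi_v$.

Call a node \emph{direct} if all its steps are fresh. Direct nodes have
wait zero. A direct node $v$ in generation $m$ is \emph{surprising} if it
is active and at least $d+a-C_0$ of its input bits are zero. A cold node
is surprising with probability at most $d^{-2}$. Suppose $v$ is hot, and
let $Z'$ count its active children that are attached to zero bits. Given
$Z_v$ we have $Z'\sim\Bin(Z_v,q)$. By~\eqref{eq:mean} and~\eqref{eq:read},
\[
 \EE Z'\le a+O(1),\qquad \operatorname{Var}Z'=O(a),\qquad
 \PP(Z_v>3a)\le e^{-ca}.
\]
For $v$ to be surprising we need $d+a-C_0-Z'\le e_v\le d$. Given $Z_v$ and
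$Z'$, the law of $e_v$ is $\Bin(N_v-Z_v,q)$. If $Z_v\le3a$, then its mean
is at least $d+\Delta_*-4a$. Its masses at integers up to $d$ are at most
the mass at $d$, which decreases with $N_v-Z_v$ in this range. So they are
$O(1/\lambda)$ by Lemma~\ref{lem:bin}. Thus $v$ is surprising with
probability at most
\[
 O(1/\lambda)\,\EE\bigl[1+(Z'-a+C_0)_+\bigr]+e^{-ca}=O(\sqrt a/\lambda).
\]

Mark a direct node of generation $m-1$ if it is active and has at least
$G/2$ surprising children. A cold node is marked with probability at most
$d^{-2}$. At a hot node the number of surprising children is a read-$b$ sum
with mean $O(\sqrt a)$. Choose $C_2$ so that this mean is at most $G/20$.
Then~\eqref{eq:read} gives the bound $d^{-2}$ here too. Extend the marks to
earlier generations as in Lemma~\ref{lem:witness}. The root is marked with
conditional probability at most $e^{-d^5}$.

It remains to see that $x\in X_T\setminus X_m$ marks the root. Put
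$E_i=X_{T-i}\setminus X_{m-i}$ for $0\le i\le m$. If $i<m$, a site of $E_i$
has at least $d$ neighbours in $A_0\cup V\cup X_{T-i-1}$ and fewer than
$d-G$ in $A_0\cup V\cup X_{m-i-1}$. So it has more than $G$ neighbours in
$E_{i+1}$. A direct node of generation $i$ with tip in $E_i$ is therefore
active, and has at least $G-2m\ge G/2\ge\lambda^{1/5}$ direct children with
tips in $E_{i+1}$. A direct node of generation $m$ with tip in $E_m$ is
surprising, because its tip is not in $X_0$. Induction marks the root.
Hence $\PP(x\in E_0)\le2e^{-d^5}$.
\end{proof}

\subsection{Covering the failures}
Attach independent random variables to the sites of a torus. A random set
is \emph{$R$-local} if the variables within $\dist_\infty$ at most $R$ of
$x$ decide whether it contains $x$. We quote the case $t=1$
of~\cite[Lemma~2.3]{KP}.

\begin{lemma}[Koval and Peres]\label{lem:cover}
Let $Q\subset\ZZ_{n'}^d$ be $R$-local, with $\PP(x\in Q)\le e^{-K}$ for all
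$x$ and $K\ge d^2$. Put $L=\lfloor e^{K/(16d)}\rfloor$, and suppose
$R\le\sqrt L$ and $n'>8L$. For large $d$ there are a union $U$ of
rectangles, with sides less than $L$ and mutual $\dist_\infty$ greater
than $2$, and a $(3L+R)$-local set $Q'$, such that for all $x$
\[
 Q\subset U\cup Q',\qquad \PP(x\in Q')\le e^{-\sqrt L},\qquad
 \PP(\dist_\infty(x,U)\le1)\le e^{-K/2}.
\]
\end{lemma}

The lemma is stated there with one bit at each site. Its proof merges
nearby rectangles and finds, in any long rectangle, many points of $Q$
with disjoint windows. It uses only independence between sites.

\begin{proof}[Proof of Theorem~\ref{thm:height}(i)]
Take $C\ge2\varepsilon$, so that $\hH(n)\le\ell$ with $\ell$ as in
Proposition~\ref{prop:test}. If $n\le2^d$, use $V=\varnothing$. A union
bound gives $X_T\subset X_m$ except with probability $e^{-d^3}$.

Suppose $n>2^d$. The blocks form a torus $\ZZ_{n'}^d$. Let $Q_0$ be the set
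of blocks containing a site that lies in $X_T\setminus X_m$ for some
rounded union $V$. For a site $x$, this event depends only on the seeds
and on $V$ in $B(x,d)$. So $Q_0$ is $1$-local. By Lemma~\ref{lem:round}
and Proposition~\ref{prop:test}, it contains a given block with
probability at most $(20d)^d4^{d^2}e^{-d^4}\le e^{-d^3}$.

Starting from $K_0=d^3$ and $R_0=1$, put
\[
 L_i=\lfloor e^{K_i/(16d)}\rfloor,\qquad K_{i+1}=\sqrt{L_i},\qquad
 R_{i+1}=3L_i+R_i.
\]
By induction $R_i\le\sqrt{L_i}$ and $L_i^{1/4}\ge\T_{H(d)+i}$, since
$\T_{H(d)}<2^d\le L_0^{1/4}$ and $L_{i+1}^{1/4}\ge2^{L_i^{1/4}}$. Apply
Lemma~\ref{lem:cover} to $Q_i$ to obtain $U_{i+1}$ and $Q_{i+1}$, and stop
at the first $j$ with $n'\le8L_j$. As $n\le\T_{H(d)+\ell}$, we have
$j\le\ell$. Also
$\PP(Q_j\ne\varnothing)\le(8L_j)^de^{-K_j}\le e^{-d^3/2}$.

Put $U_i=\varnothing$ for $j<i\le\ell$, and let $V$ be the rounded union of
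$U_1,\ldots,U_\ell$. It is one of the sets allowed in the definition of
$Q_0$. If $Q_j$ is empty, every site of $X_T\setminus X_m$ therefore lies
in some $U_i$ and hence in $V$. But $X_T$ avoids $V$. So $X_T\subset X_m$.
For a fixed $x$, the set $V$ misses $B(x,d)$ except with probability
$de^{-d^3/2}$. In that case $x$ lies in $X_T$ only if it does so for
$V=\varnothing$.

In both ranges of $n$, \eqref{eq:closure} and Proposition~\ref{prop:test}
give
\[
 \PP(x\in A_\infty\setminus A_0)\le a/\lambda+(d+1)e^{-d^3/2}
   =O\bigl((\lambda\log d)^{-1/2}\bigr).
\]
If the torus fills, then $|A_0|\ge0.6n^d$ or
$|A_\infty\setminus A_0|\ge0.4n^d$. Both events have probability $o(1)$.
\end{proof}

\section{Growth from the critical face}\label{sec:growth}
We use the face process $\mathcal M(k,\ell)$ of~\cite[\S3.1]{KP}. Let
$\Lambda\subset\ZZ^k$ be a box. Its sites and its exterior neighbours are
seeds with probability $p$. Each site of $\Lambda$ also has $\ell$
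\emph{private} Bernoulli($p$) bits, and all these variables are
independent. Only sites of $\Lambda$ update. A site becomes infected when
its infected neighbours and its private ones number at least $k$ together.
Let $g_{k,\ell}(n)$ be the largest probability of failing to fill, over
boxes with all sides in $[n,2n]$.

\subsection{The interior of a face}
\begin{proposition}[Passing the tangency]\label{prop:local}
There is a constant $C_3$ with the following property. Let
$1\le k\le\min\{d,k_*-C_3\}$. In $\mathcal M(k,d-k)$, a site at distance at
least $d$ from the exterior stays healthy with probability at most
$\exp(-k^2\log^2d)$. If $k=d$, the same bound holds on every torus
$\ZZ_n^d$ with $n\ge3$.
\end{proposition}
\begin{proof}
If $k<\lambda^{1/4}$, the private bits alone infect the site except with
probability $e^{-\lambda/10}$. Suppose $k\ge\lambda^{1/4}$. Take the tree of
paths from the site with only fresh steps and of length at most $T'$,
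where $T'\le J$ is chosen below. The inputs of a node are the private bits
of its tip and the seed bits of its unprotected neighbours. Its allowance
is $D_v=N_v-k$. By Lemma~\ref{lem:paths} the tree is layered and
\[
 d-C_0\le D_v\le d,\qquad
 \Delta_v\le qk-\lambda+C_0\le\Delta_*-(k_*-k)/2+C_0.
\]
All nodes are hard. By induction, the tip of an active node is eventually
infected.

We claim that $T'$ can be chosen so that, on $\mathcal E$, every node of
generation $m$ has $P_{m+1}(v)\ge1-d^{-2}$. An inactive node of an earlier
generation has fewer than $k$ active children, and hence at least
$k-2m\ge\lambda^{1/5}$ inactive ones. Given the claim, mark the inactive
nodes of generation $m$. Lemmas~\ref{lem:reveal} and~\ref{lem:witness} then
show that the root is inactive with probability at most $2e^{-d^5}$.

If $k<k_*-J$, then $\Delta_v\le-J/3$, and~\eqref{eq:read} proves the claim
with $T'=m$. Suppose $k\ge k_*-J$. Each node other than a leaf has at least
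$2k-2J\ge(2\lambda-4J)/q$ children. Work on $\mathcal E$, and assume that
$2\lambda P_m(w)\ge y$ for all children $w$ of $v$, with $y=0$ at a leaf.
The mean $\mu$ of $Z_v$ satisfies $q\mu\ge y(1-2J/\lambda)$.

For $y\le40a$ this is $y-O(1)$. Lemma~\ref{lem:step} and~\eqref{eq:Flow}
give
\[
 2\lambda P_m(v)\ge F(y+C_3/2)-O(1)\ge y+1
\]
if $C_3$ is large, since the implicit constant does not depend on $C_3$.
For $40a\le y\le z\sqrt\lambda$ we have $qZ_v\ge2y/3$ with probability
$1-o(1)$. The last part of Lemma~\ref{lem:bin} and~\eqref{eq:Fexp} give
\[
 2\lambda P_m(v)\ge\tfrac12F(y/2)\ge\tfrac12a\,e^{y/(6a)-1/3}\ge2y.
\]
At $y=z\sqrt\lambda$ the third expression exceeds $\lambda^{0.6}$. Finally,
if $y=\lambda^{0.6}$, then $qZ_v\ge\lambda^{0.6}/2$ except with probability
$\exp(-c\lambda^{0.6})$. In that case $e_v$ has mean at most
$D_v-\lambda^{0.6}/3$, so $P_{m+1}(v)\ge1-d^{-2}$ by~\eqref{eq:read}.
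These stages take $40a+O(\log d)$ generations. Adding $m$ gives $T'\le J$.
\end{proof}

\subsection{Adding a dimension}
Part (a) of the next lemma is a version of~\cite[Proposition~3.3]{KP} that
allows $p$ to tend to zero. Part (b) lets us complete the boundary of a
face at polynomial cost.

\begin{lemma}[From a face to a box]\label{lem:grow}
Let $2\le k\le d$ and $\ell\ge0$, and let $R\ge d^2$ be an integer. Suppose
$g_{k-1,\ell+1}(n)\le e^{-n/R}$ for all $n\ge R$. Then
$g_{k,\ell}(n)\le e^{-n/R'}$ for all $n\ge R'$ in each of these cases:
\begin{enumerate}
\item[(a)] $R'=\lceil\exp(R^{3d})\rceil$;
\item[(b)] $k+\ell=d$, $k\le k_*-C_3$, $R=d^{2k-2}$ and $R'=d^{2k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ have sides in $[n,2n]$, and fix a cube in $\Lambda$ of side
$S$, where $R\le S\le n$. Enlarge the cube to $\Lambda$ in cycles, each of
which adds one layer in every coordinate that is not yet full. Test each
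new layer by regarding the sites behind it as infected and using the seed
in front of each site as one more private bit. The test has law
$\mathcal M(k-1,\ell+1)$ and uses no seed of the cube. If the cube is
infected and all tests succeed, then $\Lambda$ fills. Number the cycles
$\tau=S,\ldots,2n-1$. The layers in cycle $\tau$ have sides between
$\min\{\tau,n\}\ge\tau/2$ and $2\min\{\tau,n\}$. So some test fails with
probability at most
\begin{equation}\label{eq:faces}
 k\sum_{\tau\ge S}e^{-\tau/(2R)}\le3dR\,e^{-S/(2R)}.
\end{equation}

We first show that $g_{k,\ell}(n)\le e^{-4}$ for $R'\le n\le4R'$. In case
(a) take $S=R^2$. A cube consists entirely of seeds with probability
$\theta\ge\exp(-R^{2d}\log d)$, and $\Lambda$ contains
$\lceil5/\theta\rceil$ disjoint cubes. If $\Lambda$ fails to fill, then
either none of them consists of seeds, or one does and its tests fail. The
probability is at most $e^{-5}+18dRe^{-R/2}$. In case (b) take the central
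cube of side $S=\lfloor n/2\rfloor$. By Proposition~\ref{prop:local}
and~\eqref{eq:faces} the failure probability is at most
\[
 (4d^{2k})^k\exp(-k^2\log^2d)+3d^{2d}e^{-d^2/6}=o(1).
\]

For $n>4R'$ use induction on $n$. Put $S=\lfloor n/3\rfloor\ge R'$. Since
$k\ge2$, the box contains four cubes of side $S$ whose own processes
$\mathcal M(k,\ell)$ use disjoint variables. If one of them fills and its
tests succeed, then $\Lambda$ fills. Hence
\[
 g_{k,\ell}(n)\le e^{-4S/R'}+12dR\,e^{-n/(8R)}.
\]
Each term is at most $\frac12e^{-n/R'}$, because $n>4R'$ and
$R'\ge16R\log(24dR)$.
\end{proof}

One seed fills a line, so $g_{1,\ell}(n)\le q^n\le e^{-n/d^2}$ starts the
induction. To track the height, suppose $d^2\le R_0\le d^{2d}$ and
$R_{i+1}=\lceil\exp(R_i^{3d})\rceil$. Then $R_0^{4d}\le2^{2^d}$ and
$R_{i+1}^{4d}\le2^{R_i^{4d}}$, so
\begin{equation}\label{eq:tower}
 R_i^{4d}\le\T_{H(d)+2+i}.
\end{equation}

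\begin{proof}[Proof of Theorem~\ref{thm:height}(ii)]
Put $k_0=\min\{d,\lfloor k_*-C_3\rfloor\}$. Apply Lemma~\ref{lem:grow}(b)
up to dimension $k_0$, and then part (a) up to dimension $d$. This gives
$R\ge d^2$ with
\begin{equation}\label{eq:box}
 g_{d,0}(n)\le e^{-n/R}\quad(n\ge R),\qquad R^4\le\T_{H(d)+2+d-k_0}.
\end{equation}
The torus is covered by $2^d$ boxes of side $n-2$, each with distinct
exterior neighbours. So for $n\ge R^4$ it fails to fill with probability
at most $2^de^{-(n-2)/R}\le e^{-d}$.

If $k_0<d$, then $d-k_0\le h(d,p)+C_3+1$. With $C\ge C_3+4$ the hypothesis
gives $H(n)\ge H(d)+3+d-k_0$, and so $n\ge R^4$. If $k_0=d$, then
$R=d^{2d}$. For $n<R^4$, Proposition~\ref{prop:local} on the torus bounds
the failure probability by $n^d\exp(-d^2\log^2d)\le e^{-d}$.
\end{proof}

\subsection{From heights to densities}
\begin{proof}[Proof of Theorem~\ref{thm:density} and Corollary~\ref{cor:cube}]
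Suppose $k\ge d^\gamma$. Put $p_0=k/(d+k)$ and $\lambda_0=p_0d$. Let $p_1$
be the explicit term in~\eqref{eq:main}, and put $\lambda_1=p_1d$. Since
$\log k=\log\lambda_0+O(1)$, definition~\eqref{eq:h} gives
\[
 (1-p_1)\bigl(h(d,p_1)-\hH(n)\bigr)=\omega(\lambda_0)-\omega(\lambda_1)
  -\Bigl(\frac{1-2p_0}3+\frac{1+p_0}6\Bigr)\log\lambda_0+O(1).
\]
By~\eqref{eq:omega},
$\omega'(\lambda)=(z_\lambda+O(1/z_\lambda))/(2\sqrt\lambda)$. Also
$\lambda_0-\lambda_1=(1-p_0)\sqrt{\lambda_0}\,(z_{\lambda_0}+O(1/z_{\lambda_0}))$.
Hence
\[
 \omega(\lambda_0)-\omega(\lambda_1)=\tfrac12(1-p_0)\log\lambda_0+O(1).
\]
The logarithms cancel, and $h(d,p_1)=\hH(n)+O(1)$.

The formula $h=d-(\lambda+\Delta_*)/q$ shows that $\partial h/\partial p\le-d$.
For any constant $C'$, the densities $p_1\pm C'/d$ lie in
$[d^{\gamma/2-1},1/2]$ when $d$ is large. Take $C'$ large and apply
Theorem~\ref{thm:height} with $\gamma/2$. The filling probability is $o(1)$
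at $p_1-C'/d$ and $1-o(1)$ at $p_1+C'/d$. This proves~\eqref{eq:main}. The
case $n=4$, $k=d=D/2$ gives Corollary~\ref{cor:cube}.

If $k<d^\gamma$, take $p=d^{\gamma-1}$. Then $k_*\ge d^\gamma+\Delta_*$, so
$\hH(n)\ge h(d,p)+\Delta_*$ and Theorem~\ref{thm:height}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crossing}]
For the torus, apply Theorem~\ref{thm:height} with $\gamma=1/2$. The box is
a spanning subgraph of the torus, so the lower bound passes to it. For the
upper bound we use~\cite[Lemma~3.1]{KP}, which fills the interior and then
the boundary cells. It states that, for $n\ge4$, the box $[n]^d$ fails to
fill with probability at most
\[
 \sum_{j=1}^d\binom dj2^{d-j}g_{j,0}(n-2).
\]
For $j\le h(d,p)$, start from a line, apply Lemma~\ref{lem:grow}(a) $j-1$
times and use~\eqref{eq:tower}. For $j>h(d,p)$, use~\eqref{eq:box} in
dimension $j$. Here $j$ has order $d$ and $h(j,p)\le h(d,p)$. In both cases
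we obtain $R\ge d$ such that $g_{j,0}(n)\le e^{-n/R}$ for $n\ge R$, with
$H(R^4)\le h(d,p)+H(d)+O(1)$ and an absolute implicit constant. Once $H(n)$
exceeds this bound, the sum is at most $3^de^{-d^2}$.
\end{proof}

\end{document}
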